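\documentclass{jfm}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\et}{\epsilon_\theta}
\newcommand{\eB}{\overline{\eta}_B}

\title[Sharp bounds on the fine scales of scalar mixing]
{Sharp bounds on the very fine scales of scalar mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finest scales of a passive scalar are commonly estimated by a local Batchelor scale $\eta_B$, formed with the fluctuating energy dissipation. We prove that this estimate holds as an inequality between distributions, in every smooth incompressible flow and at all Reynolds and Schmidt numbers. If $\ell$ is the ratio of the local scalar amplitude to the local gradient, then $\ell^{-4}$ is weakly majorized by $\eta_B^{-4}/3$, up to an explicit shift that comes from the time over which the amplitude is measured. The constant is sharp. This gives a resolution criterion for events of any prescribed probability. At large Schmidt number a scale obeying the same bound controls every derivative of the scalar. We also bound the tail of the scalar dissipation, and show that the scale of its most intense events is limited by the strain acting on those events alone.
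\end{abstract}

\section{Introduction}

A simulation of turbulent mixing is reliable only if its grid accommodates the steepest features of the scalar. These features are rare, and what is known about them has come from the simulations themselves and from models of the velocity field. Our aim is to derive limits on how fine and how frequent they can be from the advection-diffusion equation alone.

Let $\nu$ be the viscosity, $\kappa$ the scalar diffusivity and $Sc=\nu/\kappa$. With $S_{ij}$ the rate of strain, the energy dissipation and the local Batchelor scale are
\begin{equation}
\epsilon({\bf x},t)=2\nu S_{ij}S_{ij},\qquad
\eta_B({\bf x},t)=\left(\nu\kappa^2/\epsilon\right)^{1/4}.
\end{equation}
Replacing $\epsilon$ by its mean gives the scale $\eB$ of Batchelor (1959), on which grids are traditionally based. Schumacher, Sreenivasan \& Yeung (2005, hereafter SSY) found in simulations that $\eta_B$ falls well below $\eB$, and proposed a grid spacing $\Delta\le\min\eta_B$. They also observed that the largest values of the scalar dissipation need not occur where $\epsilon$ is largest, and concluded that the finest scales are probably not those of the most intense events. It is therefore unclear in what sense $\eta_B$, a property of the velocity at one instant, describes the scalar at all.

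Later work has been mainly numerical or phenomenological. Kushnir, Schumacher \& Brandt (2006) related the thickness of dissipation sheets to short-time Lyapunov exponents, and Donzis \& Yeung (2010) studied the resolution needed for high moments. Mishi \& Buaria (2026) found, on up to $8192^3$ points, that the effective strain on intense scalar gradients stays of the order of its mean. The multifractal theory of Buaria (2026) takes a fluctuating Batchelor cut-off as its starting point. Analytical results on the tails assume a locally linear flow, either random (Chertkov, Falkovich \& Kolokolov 1998; Gamba \& Kolokolov 1999; Balkovsky \& Fouxon 1999) or quasistatic (Schumacher, Sreenivasan \& Yeung 2003). The rigorous results for nonlinear flows that we know of concern mean dissipation scales and spectra (Alexakis \& Tzella 2011; Seis 2020; Bedrossian, Blumenthal \& Punshon-Smith 2022), or derivatives of the velocity (Vasseur 2010). None of them bounds the distribution of the scalar's own scales.

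We supply such a bound. Let $\ell$ be the scalar amplitude, measured over a time $\tau$, divided by the scalar gradient. Take any set $E$ that occupies a fraction $P$ of space and time. We prove that the mean of $\ell^{-4}$ over $E$ obeys
\begin{equation}
\av{\ell^{-4}\,|\,E}^{1/2}\le\frac{1}{\sqrt3\,\eta_P^2}+\frac{1}{2\kappa\tau}\equiv\frac{1}{\Delta_P^2}.
\label{main}
\end{equation}
Here $\eta_P$ is the Batchelor scale formed with the mean of $\epsilon$ over the fraction $P$ in which $\epsilon$ is largest. It equals $\eB$ for $P=1$ and tends to $\min\eta_B$ as $P\to0$. No statistical hypothesis is made, and the factor $\sqrt3$ cannot be increased.

Section 2 defines $\ell$, proves (\ref{main}) and shows that it is sharp. Section 3 turns to the grid spacing, higher derivatives and the spectrum, and section 4 to intense dissipation. Section 5 gives an application and the limitations of the results.

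\section{The local scalar scale and its distribution}

The velocity ${\bf u}$ is any smooth, divergence-free field in a three-dimensional periodic box. The scalar is $\Theta={\bf G}\cdot{\bf x}+\theta$, with $\theta$ smooth and periodic and the mean gradient ${\bf G}$ constant, possibly zero. We assume that $\Theta$ is not initially uniform. It obeys
\begin{equation}
\Lop\Theta=0,\qquad \Lop=\partial_t+{\bf u}\cdot\nabla-\kappa\nabla^2 .
\end{equation}
We put ${\bf g}=\nabla\Theta$ and $\et=2\kappa|{\bf g}|^2$, so that the mean gradient is included in the dissipation. Let $\sigma=-g_iS_{ij}g_j/|{\bf g}|^2$ be the rate of compression along the gradient, with $\sigma=0$ where ${\bf g}=0$. Let $-\gamma$ be the smallest eigenvalue of $S$. Since $S$ is traceless, $0\le\gamma^2\le\frac23S_{ij}S_{ij}$. Together with the equation for the gradient this gives
\begin{equation}
\Lop g_i=-g_j\partial_iu_j,\qquad {\bf g}\cdot\Lop{\bf g}=\sigma|{\bf g}|^2,\qquad
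\sigma\le\gamma\le\left(\frac{\epsilon}{3\nu}\right)^{1/2}=\frac{\kappa}{\sqrt3\,\eta_B^2}.
\label{strain}
\end{equation}

We write $[F]_t$ for the box average at time $t$, and $\av{F}$ for the average over the box and over $0<t<T$. Terms denoted $O(1/T)$ come from the initial data. When we let $T\to\infty$, we assume that the averages involved have limits. The positive part of $F$ is $F_+$. For a field $X\ge0$, the mean over the fraction $P$ in which it is largest is
\begin{equation}
X^*(P)=\max_{E\ {\rm of\ fraction}\ P}\av{X\,|\,E}
=\min_{c\ge0}\left\{c+P^{-1}\av{(X-c)_+}\right\}.
\label{top}
\end{equation}
The two expressions agree because $X\le c+(X-c)_+$, with equality of the averages when $c$ is the level that separates the top fraction $P$. The set where $X>X^*(P)$ has fraction at most $P$. In this notation $\eta_P=(\nu\kappa^2/\epsilon^*(P))^{1/4}$.

Two properties of $\Lop$ will be used repeatedly. For periodic $F$, incompressibility gives $[\Lop F]_t={\rm d}[F]_t/{\rm d}t$. For a convex $C^2$ function $\Phi$ of one or several fields, the chain rule gives $\Lop\Phi(F)\le\Phi'(F)\cdot\Lop F$. Combining them, and approximating $(F-a)_+$ by smooth convex functions that vanish for $F\le a$, we obtain Kato's inequality in the form
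\begin{equation}
\av{{\bf 1}_{F>a}\,\Lop F}\ge-T^{-1}[(F-a)_+]_0 .
\label{kato}
\end{equation}

A gradient defines a length only when it is compared with an amplitude. Fix any time $\tau>0$ and let $V$ be the periodic solution of
\begin{equation}
\Lop V=\et-V/\tau,\qquad V({\bf x},0)=\tau\max_{\bf x}\et({\bf x},0).
\label{V}
\end{equation}
It is smooth and positive. Its meaning follows from the fluctuation-dissipation relation of Drivas \& Eyink (2017). Trace backwards the diffusing molecules that arrive at $({\bf x},t)$, and record the variance of the values of $\Theta$ at their earlier positions. Averaged over an exponentially distributed delay of mean $\tau$, this variance is $V$, apart from a transient that decays as ${\rm e}^{-t/\tau}$. Thus $\sqrt V$ is the amplitude of the fluctuations being mixed at ${\bf x}$. We define the local scalar scale $\ell$ and the corresponding rate $w$ by
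\begin{equation}
\ell=\frac{\sqrt V}{|{\bf g}|},\qquad w=\frac{\kappa}{\ell^2},\qquad\mbox{so that}\qquad \et=2wV .
\label{ell}
\end{equation}
Multiplying the scalar by a constant leaves $\ell$ unchanged. In a stationary state $\av V=\tau\av{\et}$, so the $V$-weighted mean of $\ell^{-2}$ is $1/(2\kappa\tau)$. The natural choice of $\tau$ is the Kolmogorov time $\tau_\eta=\eB^2/\kappa$, for which this mean is $1/(2\eB^2)$. The question is how far $\ell$ can fall below such typical values.

\begin{thm}\label{t1}
Let $s=\sigma_++1/(2\tau)$. The following hold for all $\kappa$, $\tau$ and $T$.

(i) For every increasing convex function $h$, $\av{h(w^2)}\le\av{h(s^2)}$.

(ii) For every $0<P\le1$, $(w^2)^*(P)\le(s^2)^*(P)$, and (\ref{main}) holds for every set $E$ of fraction $P$.

(iii) If $r^2\le2\kappa\tau$ and the set $\{\ell<r\}$ is not empty, then
\begin{equation}
\av{\epsilon\,|\,\ell<r}\ge3\nu\left(\frac{\kappa}{r^2}-\frac1{2\tau}\right)^2 .
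\label{cond}
\end{equation}
\end{thm}

{\it Proof.} The function $|{\bf g}|^2/V$ is jointly convex in $({\bf g},V)$. Its second variation is $2V|\delta({\bf g}/V)|^2$. The chain rule, with (\ref{strain}) and (\ref{V}), therefore gives the identity
\begin{equation}
\Lop w=2w\left(\sigma+\frac1{2\tau}-w\right)-2\kappa^2V\,|\nabla({\bf g}/V)|^2 .
\label{kpp}
\end{equation}
Hence $\Lop w\le2w(s-w)\le s^2-w^2$. Put $a_0=1/(2\tau)$. By (\ref{V}), $w\le a_0$ initially. For $a\ge a_0$ the right side of (\ref{kato}), applied to $w$, then vanishes, and
\begin{equation}
\av{w^2\,{\bf 1}_{w>a}}\le\av{s^2\,{\bf 1}_{w>a}} .
\label{master}
\end{equation}
Subtracting $a^2\av{{\bf 1}_{w>a}}$ from both sides, we find
\begin{equation}
\av{(w^2-a^2)_+}\le\av{(s^2-a^2)_+}.
\label{hinge}
\end{equation}
This extends to $0\le a<a_0$. In that case $(w^2-a^2)_+\le(w^2-a_0^2)_++a_0^2-a^2$, and the corresponding relation for $s$ is an equality because $s\ge a_0$.

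On a bounded interval of $y\ge0$, an increasing convex function is a constant plus a positive superposition of the functions $(y-c)_+$ with $c\ge0$. So (\ref{hinge}) proves (i). With (\ref{top}) it also proves the first part of (ii). On any set $E'$, (\ref{strain}) and the triangle inequality give
\begin{equation}
\av{s^2\,|\,E'}^{1/2}\le\left(\av{\epsilon\,|\,E'}/3\nu\right)^{1/2}+1/(2\tau).
\label{tri}
\end{equation}
Maximizing over sets of fraction $P$ shows that $(s^2)^*(P)\le\kappa^2/\Delta_P^4$, which gives (\ref{main}). Finally, (\ref{master}) with $a=\kappa/r^2$ gives $\av{s^2\,|\,\ell<r}\ge\kappa^2/r^4$, and (iii) follows from (\ref{tri}). \hfill$\Box$

\medskip
Statements (i) and (ii) express weak majorization in the sense of Hardy, Littlewood \& P\'olya (1952). In particular, for every $n\ge2$,
\begin{equation}
\av{\ell^{-2n}}^{1/n}\le\frac1{\sqrt3}\av{\eta_B^{-2n}}^{1/n}+\frac1{2\kappa\tau},
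\end{equation}
with constants that do not depend on $n$. The intermittency of the energy dissipation thus limits that of the scalar scale at every order.

Two parts of the argument have precedents. Without its diffusive terms, (\ref{kpp}) is the equation for the width of a strained lamella (Ranz 1979; Balkovsky \& Fouxon 1999). When $\gamma$ is bounded by a constant, the resulting bound on $\max w$ is a form of the reverse Poincar\'e inequality of Bakry \& Ledoux (1996); see Arnaudon, Thalmaier \& Wang (2014) for gradient inequalities with a variable bound. The new step is to compare the whole distribution of $w$ with that of the strain, without loss and at finite diffusivity. This is possible because the remainder in (\ref{kpp}) has a sign and the flow preserves volume.

The theorem is sharp for all $h$ and $P$ at once. Consider the uniform strain ${\bf u}=\gamma(t)(x/2,y/2,-z)$ with $\gamma\ge0$, an exact Navier--Stokes solution with $\epsilon=3\nu\gamma^2$. Take $\Theta=G(t)z$, where ${\rm d}G/{\rm d}t=\gamma G$. The fields $S$, ${\bf g}$ and $V$ are uniform in space, so the proof applies unchanged, and (\ref{kpp}) becomes ${\rm d}w/{\rm d}t=2w(s-w)$. Equivalently,
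\begin{equation}
\frac{\rm d}{{\rm d}t}\left(\frac1w-\frac1s\right)=-2s\left(\frac1w-\frac1s\right)+\frac1{s^2}\frac{{\rm d}s}{{\rm d}t}.
\end{equation}
Let $\gamma(t)=\gamma_1(t/T)$, with $\gamma_1\ge0$ any smooth function on $[0,1]$. Then $w-s=O({\rm e}^{-t/\tau})+O(1/T)$. As $T\to\infty$ the distributions of $w$ and $s$ become identical, whichever distribution of the strain has been prescribed through $\gamma_1$. If in addition $\tau\to\infty$, the ratio of the two sides of (\ref{main}) tends to one when $E$ is the set where $w$ is largest.

The constant is also sharp in a fixed periodic box. The steady flow
\begin{equation}
{\bf u}=\tfrac12\gamma_0\,(\sin x\cos z,\ \sin y\cos z,\ -(\cos x+\cos y)\sin z)
\end{equation}
has $S=\frac12\gamma_0\cos z\,{\rm diag}(\cos x,\cos y,-\cos x-\cos y)$. Its dissipation attains the maximum $3\nu\gamma_0^2$ at the origin, which is a stagnation point. Start from $\Theta=z$ and let $\kappa\to0$ at fixed $t$. The fields ${\bf g}$ and $V/\kappa$ converge uniformly to the smooth solutions of their equations without diffusion. In this limit ${\bf g}$ stays vertical at the origin, and there ${\rm d}w/{\rm d}t=2w(\gamma_0+1/(2\tau)-w)$. So $w$ approaches $\gamma_0+1/(2\tau)$ at large times, which is equality in (\ref{main}) for $P\to0$.

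\section{Grid spacing and the far end of the spectrum}

By part (ii) of Theorem~\ref{t1}, a grid with
\begin{equation}
\Delta\le\Delta_P
\label{crit}
\end{equation}
satisfies $\Delta\le\ell$ outside a fraction $P$ of space and time. This criterion requires only the one-point distribution of $\epsilon$. As $P\to0$ it becomes the criterion of SSY, apart from the factor $3^{1/4}$ and the term in $\tau$. For $P>0$ it involves no global extreme, so it does not deteriorate as the box or the run is made longer.

Even the mean dissipation gives a bound. Multiply (\ref{cond}) by the fraction occupied by $\{\ell<r\}$, so that the left side is at most $\av\epsilon$, and take $\tau=\tau_\eta$. For $r<\sqrt2\,\eB$ this gives
\begin{equation}
\av{{\bf 1}_{\ell<r}}\le\frac13\left(\frac{\eB^2}{r^2}-\frac12\right)^{-2}.
\end{equation}
At the spacing $\Delta=\eB/2$ used by SSY, the fraction with $\ell<\Delta$ is below $3\,\%$ at any Reynolds and Schmidt numbers.

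The scale $\ell$ refers to the first derivative, whereas the accuracy of a spectral representation depends on all of them. We now show that at large $Sc$ a single length controls every derivative. Fix an integer $m\ge2$ and a flow whose spatial derivatives of orders $1$ to $m$ are bounded for all time. Choose a smooth function $\hat s\ge\gamma+1/(2\tau)$ that is bounded for all time together with its first two spatial derivatives. Since $\gamma$ is Lipschitz in space, $\hat s$ can be taken as close to $\gamma+1/(2\tau)$ as we wish. Define $W$ and $b$ by
\begin{equation}
(\partial_t+{\bf u}\cdot\nabla)W=2W(\hat s-W),\qquad W({\bf x},0)=\frac1{2\tau},\qquad b=\left(\frac\kappa W\right)^{1/2}.
\end{equation}
The length $b$ is a Lagrangian Batchelor scale, and it does not depend on the scalar field. The proof of Theorem~\ref{t1}, with the Laplacian omitted, shows that $\av{h(W^2)}\le\av{h(\hat s^2)}$ for all increasing convex $h$. Below, $|\nabla^k\Theta|^2$ is the sum of the squares of all components of the tensor of $k$th derivatives. Units are fixed and $\kappa\le1$.

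\begin{thm}\label{t2}
There is a constant $C$, depending on $m$, $\tau$ and the bounds on the flow and on $\hat s$, but not on $\kappa$, $T$ or the scalar, such that
\begin{equation}
\left\langle\left(\sum_{k=1}^m\frac{b^{2k}}{k!}\,|\nabla^k\Theta|^2-V\right)_{\!+}\right\rangle\le C\sqrt\kappa\,\av{\et}+O(1/T).
\label{series}
\end{equation}
\end{thm}

{\it Proof.} Put $\beta=1/W$ and $D_t=\partial_t+{\bf u}\cdot\nabla$. Then $D_t\beta=2-2\hat s\beta$, so that $1/\sup\hat s\le\beta\le2\tau$. Differentiating this equation once and twice gives
\begin{equation}
\begin{split}
D_t|\nabla\beta|&\le(\gamma-2\hat s)|\nabla\beta|+C,\\
D_t|\nabla^2\beta|&\le(2\gamma-2\hat s)|\nabla^2\beta|+C(1+|\nabla\beta|),
\end{split}
\end{equation}
where $\nabla^2\beta$ stands here for the Hessian. Both coefficients are at most $-1/\tau$. The first two derivatives of $\beta$ are therefore bounded for all time.

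Let $y_k=\kappa^k|\nabla^k\Theta|^2$ and $Y=y_1+\dots+y_{m+1}$. Differentiate $\Lop\Theta=0$ a total of $k\le m$ times and contract with $2\kappa^k\nabla^k\Theta$. The $k$ terms containing a first derivative of ${\bf u}$ contribute at most $2k\gamma y_k$. Each term containing a higher derivative of ${\bf u}$ is at most $C\kappa^{(k-j)/2}(y_ky_j)^{1/2}$ for some $1\le j<k$. Thus
\begin{equation}
\Lop y_k\le2k\gamma y_k-2y_{k+1}+C\sqrt\kappa\,(y_1+\dots+y_k).
\label{yk}
\end{equation}
Averaging gives $\av{y_{k+1}}\le C\av{y_1+\dots+y_k}+O(1/T)$. Since $2y_1=\et$, induction gives $\av Y\le C\av{\et}+O(1/T)$.

Next, $\Lop(\beta^ky_k)=\beta^k\Lop y_k+y_k\Lop\beta^k-2\kappa\nabla\beta^k\cdot\nabla y_k$. In this identity $\Lop\beta^k=k\beta^{k-1}(2-2\hat s\beta)+O(\kappa)$ and $\kappa|\nabla y_k|\le2\sqrt\kappa\,(y_ky_{k+1})^{1/2}$. With (\ref{yk}) we obtain
\begin{equation}
\Lop\frac{\beta^ky_k}{k!}\le\frac{2\beta^{k-1}y_k}{(k-1)!}-\frac{2\beta^ky_{k+1}}{k!}
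-2k(\hat s-\gamma)\frac{\beta^ky_k}{k!}+C\sqrt\kappa\,Y .
\end{equation}
The sum in (\ref{series}) is $Q=\sum_{k=1}^m\beta^ky_k/k!$. On summation the first two terms on the right telescope to at most $2y_1=\et$, and $2k(\hat s-\gamma)\ge1/\tau$. Subtracting (\ref{V}) leaves
\begin{equation}
\Lop(Q-V)\le-(Q-V)/\tau+C\sqrt\kappa\,Y .
\end{equation}
Inequality (\ref{kato}) with $F=Q-V$ and $a=0$ completes the proof. \hfill$\Box$

\medskip
The series in (\ref{series}) is modelled on the expansion of a Gaussian variance in iterated gradients (Ledoux 1995). It shows that $|\nabla^k\Theta|\le(k!\,V)^{1/2}b^{-k}$, up to an error in the square whose relative mean size is $O(Sc^{-1/2})$ at fixed $\nu$.

Let $f(K)$ be the fraction of $\av{\et}$ carried by wavenumbers above $K$, and let $T\to\infty$ with $\av{\et}$ remaining positive. Parseval's identity gives $f(K)\av{\et}\le2(\kappa K^2)^{1-m}\av{y_m}$, and $y_m\le m!\,W^m(V+(Q-V)_+)$. Hence
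\begin{equation}
f(K)\le2\,m!\,(\kappa K^2)^{1-m}\,\frac{\av{VW^m}}{\av{\et}}+O(Sc^{-1/2}),
\label{spec}
\end{equation}
where the error is for a fixed flow, fixed $m$ and fixed $\kappa K^2$. For $n\ge1$, Young's inequality and (\ref{V}) give $\tau\Lop V^n\le(\tau\et)^n-V^n$, so that $\av{V^n}\le\tau^n\av{\et^n}$. We can now estimate (\ref{spec}) in two ways.

First, $W\le s_0\equiv\sup\hat s$. Put $\xi=\kappa K^2/s_0\ge2$ and take $m$ to be the integer part of $\xi$. Stirling's bound gives $m!\,\xi^{-m}\le{\rm e}^2\xi^{1/2}{\rm e}^{-\xi}$, and so
\begin{equation}
f(K)\le2{\rm e}^2\tau s_0\,\xi^{3/2}\,{\rm e}^{-\xi}+O(Sc^{-1/2}).
\end{equation}
For a constant uniform strain, Batchelor (1959) found $f(K)=\exp(-\kappa K^2/\gamma)$. His Gaussian cut-off, evaluated at the largest compression rate, is thus an upper bound for general smooth flows, up to the prefactor and the shift $1/(2\tau)$.

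Second, when the strain is intermittent it is better to use Schwarz's inequality and $\av{W^{2m}}\le\av{\hat s^{2m}}$. With $F_\theta=\av{\et^2}/\av{\et}^2$, this gives
\begin{equation}
f(K)\le2\tau\kappa K^2F_\theta^{1/2}\,m!\left\langle\left(\frac{\hat s}{\kappa K^2}\right)^{2m}\right\rangle^{1/2}+O(Sc^{-1/2}).
\end{equation}
If the strain has an exponential tail, so that $\av{\hat s^{2m}}^{1/2m}\le Am$, a choice of $m$ proportional to $K(\kappa/A)^{1/2}$ makes the first term exponentially small in $K$. This is the form of cut-off that Kraichnan (1974) obtained for a strain that is white in time.

\section{Scales and amplitudes of intense scalar dissipation}

Inequality (\ref{cond}) shows that very fine scalar scales do lie, on average, in regions of large $\epsilon$. This does not conflict with the observations of SSY, because $\et=2wV$ can also be made large by the amplitude $V$. The next theorem separates the two effects. Its first part involves only the strain that acts on the intense events. Its second part bounds the tail of $\et$ by one-point statistics of the strain, the velocity and the scalar.

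\begin{thm}\label{t3}
(i) For every $q\ge1$,
\begin{equation}
\left\langle\et^q\left(\frac\kappa{\ell^2}\right)^{q+1}\right\rangle\le
\left\langle\et^q\left(2\sigma_++\frac1{2\tau}\right)^{q+1}\right\rangle+O(1/T).
\label{tilt}
\end{equation}

(ii) Let $J=4\theta^2+2\tau^2({\bf G}\cdot{\bf u})^2+4\kappa\tau|{\bf G}|^2$. For each $P>0$, outside a fraction $2P$ of space and time,
\begin{equation}
\et\le2\left\{(s^2)^*(P)\right\}^{1/2}\left\{J^*(P)+O(1/T)\right\}
\le\frac{2\kappa}{\Delta_P^2}\left\{J^*(P)+O(1/T)\right\}.
\label{tail}
\end{equation}
\end{thm}

{\it Proof.} The function $y^2/V$ is convex, and increasing in $y\ge0$. Taking $y=|{\bf g}|^2$ shows that $|{\bf g}|^4/V$ is convex in $({\bf g},V)$, and so is its $q$th power. Hence $H=(\et w)^q$ is a convex $C^2$ function of $({\bf g},V)$. With $s_1=2\sigma_++1/(2\tau)$, the chain rule gives
\begin{equation}
\Lop H\le qH\left(4\sigma+\frac1\tau-2w\right)\le2q\,\et^q\,w^q(s_1-w)
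\le\frac{2q}{q+1}\,\et^q\left(s_1^{q+1}-w^{q+1}\right).
\end{equation}
The last step uses the convexity of $w^{q+1}$. Averaging, and using $[H]_T\ge0$, proves (i).

For (ii), note that $\Lop\theta=-{\bf G}\cdot{\bf u}$, so that $\Lop\theta^2=-2\theta\,{\bf G}\cdot{\bf u}-2\kappa|\nabla\theta|^2$. Also $\et\le4\kappa|\nabla\theta|^2+4\kappa|{\bf G}|^2$. The field $U=V+2\theta^2$ therefore obeys
\begin{equation}
\Lop U\le4\kappa|{\bf G}|^2-4\theta\,{\bf G}\cdot{\bf u}+(2\theta^2-U)/\tau\le(J-U)/\tau .
\end{equation}
By (\ref{kato}), $\av{(U-c)_+}\le\av{(J-c)_+}+\tau[U]_0/T$ for all $c\ge0$. Then (\ref{top}) gives
\begin{equation}
V^*(P)\le U^*(P)\le J^*(P)+\tau[U]_0/(PT).
\end{equation}
Each of the sets $\{V>V^*(P)\}$ and $\{w^2>(w^2)^*(P)\}$ has fraction at most $P$. Outside their union, (\ref{tail}) follows from $\et=2wV$ and Theorem~\ref{t1}. \hfill$\Box$

\medskip
Part (i) gives a resolution criterion for each moment of the dissipation. Take $\tau=\tau_\eta$ and $T\to\infty$, and measure the compression on the events that make up $\av{\et^q}$ by
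\begin{equation}
A_q=\tau_\eta\left(\av{\et^q\sigma_+^{q+1}}/\av{\et^q}\right)^{1/(q+1)}.
\end{equation}
The triangle and Markov inequalities turn (\ref{tilt}) into
\begin{equation}
\frac{\av{\et^q\,{\bf 1}_{\ell<r}}}{\av{\et^q}}\le\left\{\left(2A_q+\frac12\right)\frac{r^2}{\eB^2}\right\}^{q+1}.
\label{share}
\end{equation}
Scales much below $\eB(2A_q+1/2)^{-1/2}$ thus contribute almost nothing to the $q$th moment, however small $\min\eta_B$ may be. This is an exact form of the conclusion of SSY. The most intense events can involve the finest scales only if the extreme strain acts on them and is aligned with their gradients. The conditional statistics of Mishi \& Buaria (2026) suggest that it does not, and that $A_q$ is moderate, although $A_q$ itself remains to be measured.

Part (ii) bounds the stretched-exponential tail. Say that a field $X\ge0$ has a tail of exponent $\alpha$ and scale $X_0$ if $\av{\exp((X/X_0)^\alpha)}\le2$ for all large $T$. Then $X$ exceeds $X_0\log^{1/\alpha}(2/p)$ on a fraction at most $p$. Integrating over $0<p<P$ gives $(X^2)^*(P)\le C_\alpha X_0^2\log^{2/\alpha}(2/P)$. Suppose that $s$ has a tail of exponent $\alpha_1$ and scale $s_*$, and that $J^{1/2}$ has one of exponent $\alpha_2$ and scale $\theta_*$. For large $T$, (\ref{tail}) then shows that, outside a fraction $2P$,
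\begin{equation}
\et\le C\,s_*\theta_*^2\,\log^{1/\alpha}(2/P),\qquad \frac1\alpha=\frac1{\alpha_1}+\frac2{\alpha_2}.
\label{rule}
\end{equation}
The constant depends only on $\alpha_1$ and $\alpha_2$. The probability that $\et>z$ therefore decays at least as fast as $\exp(-c(z/s_*\theta_*^2)^\alpha)$, with $c$ independent of the Reynolds and Schmidt numbers.

Combining the tails of an amplitude and of an inverse width in this way is the argument by which Balkovsky \& Fouxon (1999) explained the exponent $1/3$ in random linear flows. Here it is a rigorous one-sided bound for nonlinear flows, including Navier--Stokes solutions, and it needs no independence of the two factors. Exponential tails, $\alpha_1=\alpha_2=1$, give $\alpha=1/3$. A Gaussian amplitude, together with an energy dissipation whose tail has exponent $1/4$, gives the same value. A measured exponent near $1/3$, such as that of SSY, is thus also compatible with a mechanism quite different from that of the white-in-time model.

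\section{Discussion}

The results apply in a simple form to the mixture fraction of non-premixed combustion, for which the scalar dissipation controls local extinction (Peters 2000). Suppose that the density is constant, ${\bf G}=0$ and $0<\Theta<1$. Then $V=\Theta(1-\Theta)$ solves $\Lop V=\et$, so that no auxiliary field or time $\tau$ is needed. The proof of Theorem~\ref{t1} goes through with $a_0=\max w({\bf x},0)$ and $s=\max(\sigma,a_0)$. Since $\et=2wV\le w/2$, we obtain
\begin{equation}
\av{\et^n}\le\left\langle\max\left(\frac{\epsilon}{12\nu},\frac{a_0^2}4\right)^{n/2}\right\rangle\qquad(n\ge2).
\end{equation}
For $n=2$, a bound of this kind with an unspecified constant follows from a standard energy estimate and the Gagliardo--Nirenberg inequality. SSY estimated the largest scalar dissipation as a squared amplitude times $(\max\epsilon/\nu)^{1/2}$, and found that it did not occur where $\epsilon$ was largest. The relation is nevertheless true as an upper bound, moment by moment.

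Some limitations should be stated. Our inequalities restrict how fine the scalar can be, and they do not assert that a given turbulent flow attains the bound. The length $\ell$ is an amplitude divided by a gradient, and it need not equal the geometric width of a sheet. Theorems~\ref{t1} and~\ref{t3} hold at all Schmidt numbers, but Theorem~\ref{t2} is useful only at large $Sc$, with a constant that depends on the flow. All three concern the exact solution, not the error accumulated by a numerical scheme. They say nothing about the regions of very weak dissipation, which SSY found to be the most sensitive to resolution.

In summary, the local Batchelor scale does not fix the scale of the scalar at a point, but it bounds the distribution of that scale sharply. The choice between the mean scale and the global minimum is replaced by the criterion (\ref{crit}) for events of a given probability, and by (\ref{share}) for a given moment of the dissipation. The field $V$ costs one additional scalar equation in a simulation, so it would be straightforward to find out how closely real turbulence approaches these bounds.

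\end{document}
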